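# Sharp threshold for the birth of strange nonchaotic attractors in a quasiperiodically forced electronic circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strange nonchaotic attractors (SNAs) have been reported, from measurements and simulations, in a negative conductance series LCR circuit with a diode and two sinusoidal sources. We prove that the equations of this circuit possess SNAs, and we determine up to a constant factor how strong the second source must be to create them. For a large resistance, a slow first source of period $T$ and a weak second source, the attracting torus disappears at a critical value of the first amplitude. The attractor there is an SNA if the second amplitude exceeds $Ke^{-\kappa T}$, and a smooth neutral torus if it is below $e^{-\kappa T}/K$. The rate $\kappa$ is explicit and $K$ is independent of $T$. We also obtain the maximal Lyapunov exponent of the SNA, and show that positive finite-time exponents occur over arbitrarily long times. The results hold for almost every frequency ratio.

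## I. INTRODUCTION

A quasiperiodically driven system can settle on an attractor that depends discontinuously on the phase of the drive, although nearby trajectories converge exponentially. Such strange nonchaotic attractors were introduced by Grebogi et al. [1], and electronic circuits have been one of their main testing grounds. Thamilmaran, Senthilkumar, Venkatesan and Lakshmanan [2] identified the Heagy–Hammel, fractalization and intermittency routes to SNAs in a single second-order diode circuit. The last route is attributed to an analog of the saddle-node bifurcation [3]. Later studies found a bubbling route under square-wave forcing [4] and used piecewise explicit solutions to study related circuits [5]. All this evidence has finite resolution, at which a strongly wrinkled torus cannot be told from an SNA.

The main classes of systems for which SNAs have been proved are listed in Table I. The circuit belongs to none of them: it is invertible, of second order, and has a corner in its vector field.

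**TABLE I.** Earlier existence proofs for SNAs.

| System | Basis of the proof |
|---|---|
| Pinched maps [6], piecewise-linear maps with a flat piece [7] | Noninvertibility |
| Harper map and Riccati equations [8–10] | Equivalence to a linear equation |
| Smooth monotone maps [11] | Induction over scales, with Diophantine frequency |
| Scalar $C^2$ differential equations [12] | Reduction to such maps, with bump-shaped forcing |

The general theory of concave scalar equations [13,14] describes smooth and nonsmooth saddle-node bifurcations of tori, but does not decide which occurs for a given drive. For the Harper map the boundary between them is the Aubry–André transition [15]. Fedotov and Klopp [16] found transitions of that kind, governed by exponentially small quantities, in slowly modulated Schrödinger equations. Both results rest on linearity.

Here we prove that the equations of Ref. [2], with their piecewise-linear diode and two sinusoids, have an SNA. We also locate the transition between the smooth and the strange bifurcation. To our knowledge, neither has been done for a second-order circuit of this kind. The induction over close returns follows the tradition of Refs. [10,11], but their derivative estimates are replaced by an exact identity for the adjoint equation. This accommodates the corner and also admits Liouville frequency ratios.

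Section II sets up the model and the identity, and Sec. III states the theorem. Section IV treats the torus, Sec. V the birth of the SNA, and Sec. VI the smooth bifurcation. Section VII summarizes the results and their limits.

## II. CIRCUIT MODEL

### A. State equations

With $x_+=\max(x,0)$, the normalized equations of Ref. [2] are

$$
\dot x=y+bx-c(x-1)_+,\qquad \dot y=-x-ay+E_1\sin\theta+E_2\sin\phi,\qquad \dot\theta=\omega,\quad\dot\phi=\alpha\omega. \tag{1}
$$

We put $T=2\pi/\omega$ and assume

$$
c>b>0,\qquad ab>1,\qquad a+b-c>2. \tag{2}
$$

For the values $b=0.99051$ and $c=2.89$ of Ref. [2], this holds when $a\ge3.9$, that is, for a resistance above about $8.6\ \mathrm{k}\Omega$.

Let $\|\cdot\|$ denote the distance to the nearest integer. The ratio $\alpha>0$ is irrational and satisfies

$$
\sup_{n\ge1}\ n^{-1}\ln(1/\|n\alpha\|)<\infty. \tag{3}
$$

This includes every Diophantine number, for which $\|n\alpha\|$ is bounded below by a multiple of a power of $1/n$.

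The constants $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $a,b,c,\alpha$. Condition (3) gives

$$
\sum_{l=1}^n\ln(1/\|l\alpha\|)\lesssim n. \tag{4}
$$

To see this, let $q\le n$ be the largest continued fraction denominator of $\alpha$. Split the sum into at most $2n/q$ blocks of at most $q$ consecutive terms. Within a block the points $l\alpha$ are $1/(2q)$-separated modulo 1. The one nearest to zero contributes at most $\ln(1/\|q\alpha\|)\lesssim q$, and the others at most $2\sum_{j\le q}\ln(4q/j)\lesssim q$.

Let $Q_\beta(r)=(r-\beta)(r+a)+1$. Denote the roots of $Q_b$ (diode off) by $\lambda>-\lambda'$, and those of $Q_{b-c}$ (diode on) by $-\mu>-\mu'$. Both polynomials are negative at $r=1-a$, and $Q_b(0)<0<Q_{b-c}(0)$. Hence

$$
\lambda>0,\qquad 0<\mu<a-1<\min(\lambda',\mu'). \tag{5}
$$

Put $U=(u,z)=(x-1,\,y+b)$ and $p_0=ab-1$, and measure time from a minimum of the first source. Then

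$$
\dot u=z+bu-cu_+,\qquad \dot z=-u-az+p(t),\qquad p=p_0-E_1\cos\omega t+E_2\cos(s+\alpha\omega t). \tag{6}
$$

Sampling at $t=nT$ gives the stroboscopic map, with phases $s_n=s+2\pi n\alpha$. Both $u$ and $\dot u$ are continuous, and

$$
(\partial_t-\lambda)(\partial_t+\lambda')u=p\quad(u<0),\qquad(\partial_t+\mu)(\partial_t+\mu')u=p\quad(u>0). \tag{7}
$$

Let $P_k$ be the bounded solution of $\dot P=-kP+p$, or the polynomial solution if $p$ is a polynomial. While the diode is off, $\dot u+\lambda'u$ and $\dot u-\lambda u$ solve this equation with $k=-\lambda$ and $k=\lambda'$. While it is on, $\dot u+\mu'u$ and $\dot u+\mu u$ solve it with $k=\mu$ and $k=\mu'$.

Write $U\succeq0$ if $u\ge0$ and $u+z\ge0$; the word "above" refers to this cone. In the coordinates $(u,u+z)$ the off-diagonal slopes of (6) are $1$ and at least $a+b-c-2>0$. By Kamke's comparison theorem, ordered initial data and ordered forcings therefore give ordered solutions.

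### B. The adjoint weight

A *pattern* is a measurable function $\chi(t)\in\{0,1\}$. The pattern of a solution equals 1 where $u>0$. Given $\chi$, put $\beta=b-c\chi$.

The interval $[-\mu,\lambda]$ is invariant for $\dot r=Q_\beta(r)$ in backward time. Two solutions in it satisfy

$$
\frac{d}{dt}\ln\frac{r+a}{\tilde r+a}=(r-\tilde r)\Big[1-\frac1{(r+a)(\tilde r+a)}\Big].
$$

Since $r+a\ge a-\mu>1$, they converge exponentially in backward time. Thus exactly one solution stays in the interval for all $t$, and it depends continuously on $\chi$ in $L^1_{\rm loc}$.

Define the *weight* $w>0$, up to a factor, by $\dot w=-rw$, and set $\langle U\rangle=w[(r+a)u+z]$. If $\tilde U$ solves (6) with any forcing $\tilde p$, differentiation gives

$$
\frac{d}{dt}\langle\tilde U\rangle=w\tilde p-\mathcal D,\qquad \mathcal D=c(r+a)\,w\,(\tilde u_+-\chi\tilde u)\ge0. \tag{8}
$$

The *defect* $\mathcal D$ is comparable to $w|\tilde u|$ where the pattern of $\tilde U$ differs from $\chi$, and vanishes elsewhere. Also, $\langle V\rangle\asymp w|V|$ for $V\succeq0$.

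Suppose $\chi$ is the pattern of a solution $U$. The linearized equation preserves the cone and conserves $\langle\cdot\rangle$. The Jacobian from time $t'$ to $t>t'$ therefore has norm $\asymp w(t')/w(t)$. For a solution $\tilde U\succeq U$ with the same forcing, (8) gives

$$
|\tilde U(t)-U(t)|\lesssim\frac{w(t')}{w(t)}\,|\tilde U(t')-U(t')|. \tag{9}
$$

## III. TWO PARAMETER PHASE DIAGRAM

The phase diagram in the $(E_1,E_2)$ plane is governed by

$$
\kappa=\frac{\lambda\mu}{\lambda+\mu},\qquad L=\kappa T+\ln E_2,\qquad m_*=\tfrac12\big(\lambda^{-2}+\mu^{-2}+\mu'^{-2}\big).
$$

For example, $a=5$ with the above values of $b$ and $c$ gives $\kappa\approx0.60$. A *bounded solution* is one bounded on the whole time axis. The symbol $o(1)$ refers to the limit $\omega\to0$, $E_2/\omega^2\to0$.

**Theorem.** *Assume (2) and (3). There is a constant $K=K(a,b,c,\alpha)$ such that the following hold for $0<\omega\le1/K$ and $0\le E_2\le\omega^2/K$.*

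***(i) Torus region.** There is a critical amplitude*

$$
E_c=p_0\big[1+(m_*+o(1))\,\omega^2\big] \tag{10}
$$

*such that every solution is unbounded in forward time if $E_1>E_c$. If $0\le E_1\le E_c$, each phase $s$ carries a greatest bounded solution. Its values $\mathcal A(s)$ at $t=0$ form an invariant graph. Up to null sets, no other bounded invariant graph has a negative maximal Lyapunov exponent. For $E_1<E_c$, the graph is continuous and attracts all solutions above it at a uniform exponential rate.*

***(ii) Strange boundary.** Let $E_2\ge Ke^{-\kappa T}$ and $E_1=E_c$. Then $\mathcal A$ is an SNA, with the following properties.*

*(a) Its maximal Lyapunov exponent is*

$$
\Lambda=-\frac{\mu}{\kappa T}\,\big[L+O(\ln L)\big]<0. \tag{11}
$$

*For almost every $s$ it attracts exponentially every solution above it.*

*(b) It is discontinuous at almost every $s$, and remains so after any change on a null set.*

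*(c) Its closure carries a second ergodic measure, with maximal exponent*

$$
\Lambda'=\frac{\lambda}{\kappa T}\,\big[L+O(\ln L)\big]>0.
$$

*For every $n$, perturbations of $\mathcal A$ are amplified by a factor $\gtrsim e^{\Lambda'nT}$ in $n$ cycles on a set of phases of positive measure.*

*(d) As $E_1\uparrow E_c$, the tori converge pointwise to $\mathcal A$ and their exponents converge to $\Lambda$.*

***(iii) Smooth boundary.** Let $\alpha$ be Diophantine and $E_2\le e^{-\kappa T}/K$. At $E_1=E_c$ the graph $\mathcal A$ is continuously differentiable and has maximal exponent zero. Hence no bounded invariant graph is an SNA for any $E_1\ge0$.*

## IV. THE TORUS AND ITS BOUNDARY

### A. The greatest bounded solution

Let $\bar U$ be the bounded solution of the linear system obtained from (6) by replacing $u_+$ with $u$. For any bounded solution $U$, the difference $\bar U-U$ solves a stable order-preserving linear system with source $(c(u_+-u),0)\succeq0$. Thus $U\preceq\bar U$, which bounds $u_+$. Treating $cu_+$ as a source in the hyperbolic off-state system, we get

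$$
|U(t)|\lesssim\int e^{-|t-t'|/C}\,|p(t')|\,dt'. \tag{12}
$$

If one solution is bounded in forward time, limits of its translates give bounded solutions for every phase. The solutions started on $\bar U$ at time $-N$ then decrease, as $N\to\infty$, to the greatest bounded solution. In particular, $\mathcal A$ is measurable.

Bounded solutions exist for $E_1=0$, where $\bar U\succeq0$. By (12), the set of amplitudes for which they exist is closed. Let $E_c$ be its largest element, which is finite by Lemma 1 below.

Let $E_1=(1-\epsilon)E_c$ with $0<\epsilon\le1$, and let $\tilde U$ be $1-\epsilon$ times the greatest solution at $E_c$. By homogeneity, $\tilde U$ solves (6) with a forcing $\tilde p\le p-\delta$, where $\delta=\epsilon p_0/2$. By comparison, the greatest solution $U$ at $E_1$ exists and $U\succeq\tilde U$. With the weight of $U$, Eq. (8) gives $\frac d{dt}\langle U-\tilde U\rangle\ge\delta w$. Therefore

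$$
\delta\int_{-\infty}^tw\ \lesssim\ w(t)\ \lesssim\ \int_{-\infty}^tw,
$$

where the second inequality holds because $r$ is bounded. So $w$ grows at a uniform exponential rate. By (9), $U$ attracts uniformly from above. Its continuous approximants then converge uniformly, and $\mathcal A$ is continuous.

As $\epsilon\to0$, every limit of $U$ is a bounded solution at $E_c$ lying above the greatest one. The tori thus converge pointwise to the critical graph.

Finally, suppose a bounded invariant graph has a negative exponent. By (9) it attracts the greatest solution for almost every $s$. By recurrence, it equals $\mathcal A$ almost everywhere. This proves part (i), apart from (10).

### B. Passage through a minimum of the drive

If $E_1=p_0(1+m\omega^2)$, then $p(nT+t)/\omega^2\to p_0(t^2/2-m)$ locally uniformly. By homogeneity, $U/\omega^2$ obeys (6) with this forcing in the limit.

**Lemma 1.** *For $m=m_*$ the limit problem has exactly one polynomially bounded solution $U_*$. Its first component has a single zero, which is simple, and passes from positive to negative there. Moreover, (10) holds.*

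*Proof.* The polynomial solution of the on-state equation is

$$
u=\frac{p_0}{2\mu\mu'}\Big[\big(t-\mu^{-1}-\mu'^{-1}\big)^2-\lambda^{-2}\Big].
$$

Its first zero is $\sigma_*=\mu^{-1}+\mu'^{-1}-\lambda^{-1}$, where the slope is $-p_0/(\lambda\mu\mu')$. This slope equals the value at $\sigma_*$ of

$$
P_{-\lambda}(t)=-\frac{p_0}{2\lambda}\Big[(t+\lambda^{-1})^2-\mu^{-2}-\mu'^{-2}\Big].
$$

The continuation therefore satisfies $\dot u+\lambda'u=P_{-\lambda}<0$ for $t\ge\sigma_*$. It stays negative and grows polynomially. This defines $U_*$.

Its weight $w_*$ decays exponentially in both directions. Normalize $\int w_*=1$. Then (8) gives $\int w_*t^2/2=m_*$. For any other polynomially bounded solution, (8) now forces the defect to vanish. That solution obeys the on-state equation for $t<\sigma_*$, so it equals $U_*$.

For a bounded solution of the circuit, (8) gives $\int w_*p\ge0$. Hence $E_1(1-m_*\omega^2)\le p_0+E_2$, which is the upper bound in (10).

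For the lower bound fix $m<m_*$. Let $U_m$ solve the limit problem and equal the polynomial on-state solution for very negative $t$. Then $U_m-U_*$ lies in the interior of the cone. If the diode of $U_m$ stayed off for all large $t$, this difference would grow like $e^{\lambda t}$ and make $u_m$ positive.

So either $u_m$ crosses zero upward at arbitrarily late times, where $u+z=\dot u\ge0$, or the diode is eventually on and $U_m$ approaches the polynomial solution. In both cases $U_m$ is in the interior of the cone at all late times, since the forcing is then positive.

Fix a large $R$, and return to the circuit with $E_1=p_0(1+m\omega^2)$. A solution within $o(\omega^2)$ of $\bar U$ at time $nT-R$ lies in the cone, with size $O(\omega^2)$, at time $nT+R$. The forcing is positive until $(n+1)T-R$, so the diode stays on. The distance to $\bar U$ meanwhile contracts by a factor $O(e^{-\mu(T-2R)})$. The argument repeats in every cycle, and the solution is bounded in forward time. ∎

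### C. Switching of the diode

Put $g(t)=\omega^2+1-\cos\omega t$. Then $g(t')\lesssim(1+|t-t'|)^2g(t)$.

**Lemma 2.** *Let $E_1=E_c$. Every bounded solution switches off at times $\sigma_n=nT+\sigma_*+o(1)$ and on at times $\tau_n=nT+\ell_n\in(\sigma_n+2,\sigma_{n+1}-2)$. These are all the zeros of $u$, and*

$$
|U(t)|\lesssim g(t),\qquad |u(t)|\gtrsim g(t)\min\{1,\ \text{distance from }t\text{ to the zeros}\}. \tag{13}
$$

*Proof.* The upper bound follows from (10) and (12). Consequently any limit of $U(nT+\cdot)/\omega^2$ is polynomially bounded, and equals $U_*$ by Lemma 1. The convergence is in $C^1$ on compact intervals. This proves the assertions for $|t-nT|\le R$, with $R$ fixed and $K$ large.

Choose $R$ so large that $p\gtrsim g$ on $[nT+R,(n+1)T-R]$, and that there, while the diode is off,

$$
\dot u-\lambda u=P_{\lambda'}+O(\omega^2)\gtrsim g.
$$

Let $\tau_n$ be the first zero in this interval. Before it,

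$$
-u(t)=\int_t^{\tau_n}e^{-\lambda(t'-t)}(\dot u-\lambda u)\,dt'\gtrsim g(t)\min(1,\tau_n-t).
$$

After it, $\dot u+\mu'u$ starts from a value $\gtrsim g(\tau_n)$ and solves $\dot P=-\mu P+p$. It remains $\gtrsim g$, and so $u\gtrsim g\min(1,t-\tau_n)$. ∎

For a bounded solution put

$$
w_n=w(nT),\qquad h_n=\ln w_n,\qquad\gamma_n=h_{n+1}-h_n,\qquad A_+=\mu/\kappa>1,\qquad A_-=\lambda/\kappa>1.
$$

In backward time, $r$ tends exponentially to $\lambda$ in each off interval and to $-\mu$ in each on interval. Hence

$$
w(nT+t)\asymp w_ne^{-\lambda t}+w_{n+1}e^{-\mu(T-t)},\qquad0\le t\le T. \tag{14}
$$

The two terms are comparable at $t=\ell_n$. Thus $\gamma_n=\mu T-(\lambda+\mu)\ell_n+O(1)$, or equivalently

$$
e^{-\lambda\ell_n}\asymp e^{-\kappa T+\gamma_n/A_+},\qquad e^{-\mu(T-\ell_n)}\asymp e^{-\kappa T-\gamma_n/A_-}. \tag{15}
$$

## V. SADDLE-NODE ROUTE TO SNA

In this section $E_1=E_c$ and $\ln K\le L\le\kappa T$. The main task is to exclude a zero Lyapunov exponent. We show that $h_n$ can turn from rising to falling only at special phases, and that these are visited too rarely to balance the two trends.

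### A. Two invariant measures

The initial data $(s,U(0))$ of bounded solutions form a compact invariant set. By Lemma 2, $\gamma_0$ is continuous on it. The maximal exponent of an ergodic measure is $-1/T$ times the mean of $\gamma_0$.

Let $\nu$ be the normalized Lebesgue measure lifted to the graph $\mathcal A$. It is ergodic. Denote its support by $\mathcal S$. The next lemma uses the semi-uniform ergodic argument of Sturman and Stark [17].

**Lemma 3.** *We have $\int\gamma_0\,d\nu\ge0$, and $\mathcal S$ carries an ergodic measure $\nu'$ with $\int\gamma_0\,d\nu'\le0$.*

*Proof.* As $E_1\uparrow E_c$, the greatest solutions converge. Their patterns converge in $L^1_{\rm loc}$, because the limit has isolated zeros. By dominated convergence, their negative exponents converge to that of $\nu$. This proves the first claim and part (ii)(d).

If the second claim fails, $\gamma_0$ has positive mean for every invariant measure on $\mathcal S$. Then $h_N-h_0\to\infty$ uniformly on $\mathcal S$, since otherwise a limit of orbit averages would have mean $\le0$. For some $N$, the Jacobian over $N$ cycles thus has norm below $1/4$ on $\mathcal S$.

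All switchings are transversal, so this Jacobian is continuous near $\mathcal S$. A small neighborhood of $\mathcal S$ in the $U$ direction is mapped into the neighborhood of half the radius. It is still mapped into itself for slightly larger $E_1$. This contradicts the definition of $E_c$. ∎

### B. Growth in a single cycle

Let $U$ and $\tilde U$ be bounded solutions with any phases, and let $w$ be the weight of $U$. For an interval $J=[t_-,t_+]$, Eq. (8) gives

$$
0\le\int_J\mathcal D=\int_Jw\,(\tilde p-p)+O\big(w(t_-)+w(t_+)\big). \tag{16}
$$

**Lemma 4.** *There is an arc $Z=\{|s-\pi|\le C/L\}$ such that every bounded solution has the following properties.*

*(a) $g(\tau_n)\gtrsim L^{-2}$ and $-A_-(L+C\ln L)\le\gamma_n\le A_+(L+C\ln L)$.*

*(b) If $s_n\notin Z$, then $\gamma_n\ge A_+(L-C\ln L)$ or $\gamma_{n-1}\le-A_-(L-C\ln L)$.*

*Proof.* (a) By Lemma 3, the sets $\{\gamma_0>-1\}$ and $\{\gamma_0<1\}$ both have positive $\nu$ measure. A typical orbit visits each infinitely often. After a shift, some solution $U$ therefore has $\gamma_{-1}>-1$ and $\gamma_0<1$.

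Normalize $w_0=1$ and take $J=[\tau_{-1},\tau_0]$. By (15), $w\lesssim e^{-\kappa T}\le E_2$ at both ends. So (16) gives $\int_J\mathcal D\lesssim E_2$ for every bounded $\tilde U$.

If $\tilde\tau_0+1\le\tau_0$, the two patterns differ on $[\tilde\tau_0,\tilde\tau_0+1]$, and (13) yields $g(\tilde\tau_0)e^{-\lambda\tilde\ell_0}\lesssim E_2$. Otherwise this bound follows from $e^{-\lambda\ell_0}\lesssim E_2$. The same argument applies on $[\tilde\tau_{-1}-1,\tilde\tau_{-1}]$. Since $\tilde U$ is arbitrary, all bounded solutions satisfy

$$
g(\tau_n)\max\big(e^{-\lambda\ell_n},e^{-\mu(T-\ell_n)}\big)\lesssim E_2 .
$$

If $L\ge\kappa T/2$, then $g\ge\omega^2\gtrsim L^{-2}$. If not, $E_2\le e^{-\kappa T/2}$. The last display then forces $\ell_n\gtrsim T$ and $T-\ell_n\gtrsim T$, so $g(\tau_n)\gtrsim1$. The bounds on $\gamma_n$ now follow from (15).

(b) Take any $U$, with $n=0$, $w_0=1$ and $J=[\tau_{-1},\tau_0]$. Let $\tilde U$ have phase $\pi$. Then

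$$
\int_Jw(p-\tilde p)=E_2\int_Jw\,\big[(1+\cos s)\cos\alpha\omega t-\sin s\sin\alpha\omega t\big]\,dt\ \ge\ E_2\big(|s-\pi|^2/C-C\omega|s-\pi|\big).
$$

Since $\omega\lesssim1/L$, this is $\gtrsim E_2/L^2$ outside a suitable arc $Z$. By (16), $E_2/L^2\lesssim e^{-\lambda\ell_0}+e^{-\mu(T-\ell_{-1})}$. Equation (15) gives the claim. ∎

From now on $L$ is so large that $C\ln L\le0.1L$ in Lemma 4.

### C. Phases of the peaks

Call $n$ an *$N$-peak* of a bounded solution if, for $1\le l\le N$,

$$
h_{n+l}-h_n\le-0.9A_-Ll,\qquad h_{n-l}-h_n\le-0.9A_+Ll. \tag{17}
$$

**Lemma 5.** *For $N\ge1$, the phases of any two $N$-peaks are at a distance $\Delta\lesssim e^{-0.45LN}$.*

*Proof.* Shift both peaks to $n=0$. Call the solutions $U,\tilde U$ and their phases $s,\tilde s$, and normalize $w_0=\tilde w_0=1$. Put

$$
\varepsilon=e^{-0.9LN},\qquad\ell_*=\kappa T/\lambda,\qquad J=[\ell_*-NT,\ \ell_*+(N-1)T].
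$$

Note that $\mu(T-\ell_*)=\kappa T$. By (14), both weights are $O(E_2\varepsilon)$ at the ends of $J$, and both have integrals $\asymp1$ over $J$.

*Step 1: the mean difference of the forcings.* Nearly all the mass of $w$ on $J$ lies where $\alpha\omega t$ is small. Hence there are $\varrho\asymp1$ and $s_w$ such that, for all $s'$,

$$
\int_Jw\cos(s'+\alpha\omega t)\,dt=-\varrho\cos(s'-s_w).
$$

Applying (16) to a bounded solution of phase $s_w$ gives $1-\cos(s-s_w)\lesssim\varepsilon$. We also have

$$
1-\cos\Delta\le2[1-\cos(s-s_w)]+2[1-\cos(\tilde s-s_w)].
$$

Together these give

$$
\delta:=\frac{\int_Jw(\tilde p-p)}{\int_Jw}\ \ge\ E_2\big(\Delta^2/C-C\varepsilon\big). \tag{18}
$$

*Step 2: a linear correction.* Let $q=\tilde p-p-\delta$, so that $|q|\le2E_2\Delta$ and $\int_Jwq=0$. Solve the linearization along $U$,

$$
\dot\xi=\zeta+\beta\xi,\qquad\dot\zeta=-\xi-a\zeta+q,
$$

with zero data at the left end of $J$. The function $Y=(r+a)\xi+\zeta$ satisfies $\frac d{dt}(wY)=wq$, so it vanishes at both ends. Moreover,

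$$
\dot\zeta=-\Big(a-\frac1{r+a}\Big)\zeta-\frac Y{r+a}+q.
$$

The damping rate here exceeds $a-1>\mu$. On the other hand, $r\ge-\mu$ gives $|Y(t')|\lesssim e^{\mu(t-t')}(|Y(t)|+E_2\Delta)$ for $t'<t$. Hence $|\xi|+|\zeta|\lesssim|Y|+E_2\Delta$.

Consider the $l$-th cycle from the peak, $1\le l\le N$. Put $\rho=e^{-A_-L}$ on the right of the peak and $\rho=e^{-A_+L}$ on the left. Integrate $wq$ from the end of $J$ on the same side. By (14) and (17),

$$
|\xi|\le G:=CE_2\Delta\big(1+\rho^{0.9l}/w\big).
$$

*Step 3: the switching error.* By (13), the part of a unit interval where $|u|<G$ has measure $\lesssim G/g$. Therefore

$$
\int_J\tilde w\,(|\xi|-|u|)_+\lesssim\int_{-NT}^{NT}\tilde w\,G^2/g .
$$

Let $\tau$ be the turn-on time of $U$ in the $l$-th cycle. In that cycle, Lemma 4(a) with (14), (15) and (17) gives

$$
\tilde w/w\lesssim\rho^{-0.2l},\qquad w(\tau)\gtrsim E_2\,\rho^{1.1l}.
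$$

For the second bound, use $e^{-\kappa T}=E_2e^{-L}$, together with $1+A_-/A_+=A_-$ on the right and $1+A_+/A_-=A_+$ on the left.

The function $1/w$ decays exponentially away from $\tau$. The integral of $1/(wg)$ over the cycle is thus $\lesssim1/(w(\tau)g(\tau))\lesssim L^2/w(\tau)$. Summing over the cycles,

$$
\int_J\tilde w\,(|\xi|-|u|)_+\lesssim E_2^2\Delta^2\Big(\frac1{\omega^2}+\frac{L^2}{E_2}\sum_{l\ge1}e^{-Ll/2}\Big)\lesssim E_2\Delta^2\Big(\frac1K+L^2e^{-L/2}\Big). \tag{19}
$$

*Step 4: comparison with the second solution.* Let $V=U+(\xi,\zeta)$, and form the bracket with the weight of $\tilde U$. Differentiation gives

$$
\frac d{dt}\langle V-\tilde U\rangle=-\delta\tilde w+c(\tilde r+a)\tilde w\,(\tilde\chi-\chi)(u+\xi).
$$

Here $(\tilde\chi-\chi)(u+\xi)\le(|\xi|-|u|)_+$. Integrating over $J$ and using (18) and (19), we obtain

$$
\Delta^2\lesssim\big(K^{-1}+L^2e^{-L/2}\big)\Delta^2+\varepsilon .
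$$

For large $K$ this gives $\Delta^2\lesssim\varepsilon$. ∎

### D. Close returns

A *hill* of a bounded solution is an integer interval $[i,j]$, with $j-i\ge2$, such that $h_n>\max(h_i,h_j)$ for $i<n<j$. A *summit* is an index $k$ at which $h$ is largest on the hill. The *height* is $H=h_k-\max(h_i,h_j)$. By Lemma 4(b), $s_k\in Z$.

**Lemma 6.** *(a) At $n=k$, the first inequality in (17) holds for $1\le l<j-k$, and the second for $1\le l<k-i$.*

*(b) If a second hill has height at least $H/2$, and the phases of the two summits are at distance $\Delta$, then $j-i\lesssim1+L^{-1}\ln(1/\Delta)$.*

*Proof.* We first deduce (b) for any two hills that satisfy (a). Interior values of $h$ exceed $h_k-H$, so (a) gives $j-i\lesssim1+H/L$. By Lemma 4(a), each slope of either hill has length $\gtrsim H/L$. Both summits are therefore $N$-peaks for some $N\ge0$ with $N+1\gtrsim H/L$. Lemma 5 gives $H\lesssim L+\ln(1/\Delta)$, and (b) follows.

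We prove (a) by induction on $j-i$. It is empty for $j-i=2$. We treat the right slope; the left slope follows by reversing the index and exchanging $A_+$ with $A_-$.

Call $n\in(k,j]$ a *record* if $h_n=\min_{[k,n]}h$. Both $k+1$ and $j$ are records. Consecutive records $i'<j'$ with $j'-i'\ge2$ bound a shorter hill, which we call a subhill. Let $k'$ be its summit and $H'=h_{k'}-h_{i'}$ its height.

We have $h_k-H'\ge h_{i'}>\max(h_i,h_j)$. So the nearest indices on either side of $k$ with $h\le h_k-H'$ lie in $[i,i']$. They bound another shorter hill, with summit $k$ and height at least $H'$. By the induction hypothesis, (b) applies to these two hills.

Any two phases in $Z$ are within $O(1/L)$ of each other. Hence $\ln(1/\|(n-k)\alpha\|)\ge\frac12\ln L$ whenever $n\ne k$ and $s_n\in Z$. In particular, (b) gives

$$
j'-i'\lesssim\frac{\ln(1/\|(k'-k)\alpha\|)}{\ln L}. \tag{20}
$$

Fix $l<j-k$. Call $n\in(k,k+l]$ *exceptional* if $s_n\in Z$, or if $i'\le n<j'$ for some subhill. If $n$ is not exceptional, then $n$ and $n+1$ are both records, so $\gamma_n\le0$. Lemma 4(b) then gives $\gamma_{n-1}\le-A_-(L-C\ln L)$.

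For a subhill meeting $(k,k+l]$, Eqs. (3) and (20) give $k'-k\le l+\frac12(k'-k)$ when $L$ is large. Thus $k'-k\le2l$. By (20) and (4), the number of exceptional indices is

$$
\lesssim\frac1{\ln L}\sum_{n=1}^{2l}\ln(1/\|n\alpha\|)\lesssim\frac l{\ln L}.
$$

Each of them contributes $O(L)$ to $h_{k+l}-h_k$. Consequently

$$
h_{k+l}-h_k\le-A_-Ll\,(1-C/\ln L).
$$

The constant does not depend on the stage of the induction, so (a) holds for large $L$. ∎

### E. Lyapunov exponents and strangeness

**Lemma 7.** *For every ergodic measure on the set of bounded solutions, the mean $\bar\gamma$ of $\gamma_0$ equals $A_+L+O(\ln L)$ or $-A_-L+O(\ln L)$.*

*Proof.* We first choose a phase $s_*\in Z$. If the heights of hills are unbounded, take a limit of summit phases with heights tending to infinity. If they are bounded, take the summit phase of a hill higher than half their supremum. If there are no hills, take $s_*=\pi$.

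By Lemma 6(b), a hill with summit phase $s$ has length at most

$$
W(s)=C\big[1+L^{-1}\ln(1/|s-s_*|)\big]\mathbf 1_Z(s),\qquad\text{and}\qquad\int W\,ds\lesssim1/L .
$$

The measure projects to Lebesgue measure, because the rotation is uniquely ergodic. By the ergodic theorem, a typical orbit has $h_n=\bar\gamma n+o(n)$ as $n\to\infty$, and $\sum_{n\le N}W(s_n)\lesssim N/L$ for large $N$.

Let $n_0$ minimize $h$ on $[0,N]$, and suppose $n_0\ge N/2$. Decompose $[0,n_0]$ by its records, as in Lemma 6. All but $O(N/L)$ of the increments are at most $-A_-(L-C\ln L)$, and the rest are $O(L)$. Together with Lemma 4(a), this gives $\bar\gamma=-A_-L+O(\ln L)$.

If $n_0<N/2$, the reversed argument on $[n_0,N]$ gives $\bar\gamma=A_+L+O(\ln L)$. ∎

*Proof of part (ii).* By Lemmas 3 and 7, $\nu$ has the first of these two values and $\nu'$ has the second. This gives the formulas for $\Lambda$ and $\Lambda'$. The attraction in (a) follows from (9).

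The measures $\nu$ and $\nu'$ are distinct, and $\nu$ is the only invariant probability measure on the graph $\mathcal A$. So $\nu'$ gives the graph measure zero. Hence, for almost every $s$, the set $\mathcal S$ contains at least two points over $s$. Every neighborhood of either point has positive $\nu$ measure. No function equal to $\mathcal A$ almost everywhere can be continuous at such an $s$, which proves (b).

Finally, $\int(h_n-h_0)\,d\nu'=-\Lambda'nT$. The relatively open set $\{h_n-h_0<1-\Lambda'nT\}\subset\mathcal S$ is therefore nonempty, and has positive $\nu$ measure. On it the Jacobian has norm $\asymp w_0/w_n\gtrsim e^{\Lambda'nT}$. This proves (c), and (d) was shown in Lemma 3. ∎

## VI. SMOOTH SADDLE-NODE ROUTE

Now $\alpha$ is Diophantine and $E_2\le e^{-\kappa T}/K$. Limits in this section are taken as $K\to\infty$.

### A. The return map

Consider a turn-on at $\tau=\ell_*-T+\xi$ with slope $\dot u=P_{\lambda'}(\tau)+\eta$. Let it be followed by a turn-off at $\sigma$ near $\sigma_*$, and by a turn-on at $\hat\tau=\ell_*+\hat\xi$ with slope $P_{\lambda'}(\hat\tau)+\hat\eta$. By (7), the linear pieces match exactly when

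$$
\begin{aligned}
\dot u(\sigma)&=P_\mu(\sigma)-Y_\mu=P_{\mu'}(\sigma)-Y_{\mu'},\qquad Y_k=e^{-k(\sigma-\tau)}\big[P_k(\tau)-P_{\lambda'}(\tau)-\eta\big],\\
\dot u(\sigma)-P_{-\lambda}(\sigma)&=e^{-\lambda(\hat\tau-\sigma)}\big[P_{\lambda'}(\hat\tau)-P_{-\lambda}(\hat\tau)+\hat\eta\big],\\
\hat\eta&=e^{-\lambda'(\hat\tau-\sigma)}\big[\dot u(\sigma)-P_{\lambda'}(\sigma)\big].
\end{aligned} \tag{21}
$$

For $E_2=0$, let $\sigma^0$ be the simple root of $P_\mu=P_{\mu'}$ near $\sigma_*$, and put $G_0(E_1)=P_\mu(\sigma^0)-P_{-\lambda}(\sigma^0)$. With $E_1=p_0(1+m\omega^2)$, the function $G_0/\omega^2$ converges on a complex neighborhood of $m_*$ to its counterpart for the quadratic forcing. That limit vanishes at $m_*$ by Lemma 1. Its derivative there is $-p_0(\lambda+\mu)(\lambda+\mu')/(\lambda\mu\mu')\ne0$. We can therefore use $M=e^{\kappa T}G_0(E_1)$ as the parameter.

For bounded $M,\xi,\eta$, we have $Y_\mu=O(e^{-\kappa T})$ and $Y_{\mu'}=o(e^{-\kappa T})$. At $\sigma^0$, the derivatives of $P_\mu-P_{-\lambda}$ and $P_\mu-P_{\mu'}$ have size $\asymp\omega^2$. By $\dot P_k=-kP_k+p$, their ratio tends to $-(\lambda+\mu)/(\mu'-\mu)$. Solving the first line of (21) for $\sigma$ thus gives

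$$
\dot u(\sigma)-P_{-\lambda}(\sigma)=G_0-\frac{\lambda+\mu'}{\mu'-\mu}\,Y_\mu+O(E_2)+o(e^{-\kappa T}).
$$

At $\tau$ and $\hat\tau$ we have $P_k\to\hat p/k$, where $\hat p=p_0[1-\cos(2\pi\kappa/\lambda)]>0$. The return map $(\hat\xi,\hat\eta)=F(s,\xi,\eta;M)$ therefore tends to the map given by

$$
c_1e^{-\lambda\hat\xi}=M-(c_2-c_3\eta)\,e^{\mu\xi},\qquad\hat\eta=0. \tag{22}
$$

The constants $c_j$ are positive; for $c_2$ this uses $\mu<\lambda'$.

Let $M_0$ be the minimum of $c_1e^{-\lambda\xi}+c_2e^{\mu\xi}$, attained at $\xi_0$. At $M=M_0$, the point $(\xi_0,0)$ is fixed by (22), and there

$$
\partial_\xi\hat\xi=1,\qquad\partial_\xi^2\hat\xi=\lambda+\mu,\qquad\partial_M\hat\xi<0. \tag{23}
$$

All functions in (21) are entire. By the implicit function theorem, $F$ is holomorphic for $|\operatorname{Im}s|\le1$ and $(\xi,\eta,M)$ in a fixed complex neighborhood of $(\xi_0,0,M_0)$. It converges to (22) uniformly there.

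### B. The neutral torus

We find an invariant curve with zero exponent by a Newton scheme of the kind used for quasiperiodic saddle-node bifurcations [18,19]. A superscript $\sharp$ denotes the shift $s\mapsto s+2\pi\alpha$.

We need one standard consequence of Fourier expansion. If $f$ is holomorphic on a strip and has zero mean, then $\psi^\sharp-\psi=f$ has a zero-mean solution. On a strip narrower by $\epsilon$, its norm is at most $C\epsilon^{-C}$ times that of $f$.

Let $X(s)$ be a holomorphic curve near $(\xi_0,0)$, and let $M$ be near $M_0$. Write $F=(f_1,f_2)$, and let $DF$ be its Jacobian along $X$. Since $Df_2$ is small, the equation

$$
v_2=\frac{\partial_\eta f_1+v_2^\sharp\,\partial_\eta f_2}{\partial_\xi f_1+v_2^\sharp\,\partial_\xi f_2}
$$

is a contraction on the strip where $X$ is defined. Its solution gives a covector $v=(1,v_2)$ with $v^\sharp DF=e^{\vartheta}v$. The function $\vartheta$ depends holomorphically on $(X,M)$ in the supremum norm. Write $\vartheta=\Gamma+\psi^\sharp-\psi$, where $\Gamma$ is its mean. We must solve

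$$
e:=X^\sharp-F(s,X;M)=0,\qquad\Gamma=0.
$$

For a correction $(X',M')$, put $Y=e^{-\psi}v\cdot X'$. The $v$ component of the linearized invariance equation is

$$
Y^\sharp-e^{\Gamma}Y=e^{-\psi^\sharp}v^\sharp\cdot(M'\partial_MF-e).
$$

Replace $e^\Gamma$ by 1, which causes a quadratic error. The unknowns are then determined as follows.

1. The right side must have zero mean. By (23), this fixes $M'$.
2. The difference equation fixes $Y$ up to an additive constant.
3. Given $Y$, the second component of the linearized equation fixes $X'$, by contraction.
4. The linearization of $\Gamma=0$ fixes the additive constant. Its coefficient is close to $\lambda+\mu$, by (23).

Start from the constant curve $(\xi_0,0)$ and $M=M_0$. Use strips whose widths decrease geometrically from $1$ to $1/2$. Let $\varepsilon_n$ be the sum of the norms of $e$ and $\Gamma$ at step $n$. As long as $X$, $M$ and $\psi$ stay near their initial values, their changes in that step are at most $C^{n+1}\varepsilon_n$, and Taylor's formula gives

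$$
\varepsilon_{n+1}\le C^{n+1}\varepsilon_n^2 .
$$

Both $\varepsilon_0$ and the initial $\psi$ tend to zero as $K\to\infty$. For large $K$ the changes therefore have a small sum, and the scheme converges. The limit is a real analytic invariant curve on which $\vartheta=\psi^\sharp-\psi$.

*Proof of part (iii).* The linear pieces along this curve have the correct signs. Near $t=nT$ they are within $o(\omega^2)$ of $\omega^2U_*$, and elsewhere the estimates in the proof of Lemma 2 apply. They thus form a continuously differentiable torus of bounded solutions $U$ of the circuit.

Along these solutions the linearized return map conserves $e^{-\psi}v\cdot X'$ and contracts the kernel of $v$. Hence the weight $w$ is bounded above and away from zero, and the maximal exponent vanishes.

If the corresponding amplitude were below $E_c$, Sec. IV A would supply a bounded $\tilde U$ with $\frac d{dt}\langle U-\tilde U\rangle\ge\delta w$. This is impossible for a bounded function. So $E_1=E_c$.

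Finally, let $\tilde U\succeq U$ be the greatest solution, and suppose $\tilde U\ne U$. By (8), $\langle\tilde U-U\rangle$ is nonincreasing, so it is bounded away from zero for $t<0$. Because the off-diagonal slopes are positive, so is $\tilde u-u$. Each past turn-on of $U$ then contributes a fixed amount to $\int\mathcal D$. Thus $\langle\tilde U-U\rangle\to\infty$ as $t\to-\infty$, a contradiction. The torus is therefore $\mathcal A$, and the last assertion of (iii) follows from (i). ∎

## VII. SUMMARY AND CONCLUSION

We have proved that the negative conductance series LCR circuit with a diode and two sinusoidal sources has a strange nonchaotic attractor on the boundary of its torus region. The second amplitude needed to create it is $e^{-\kappa T}$, to within a constant factor.

Below this threshold the torus loses its stability and stays smooth. Above it the torus keeps a negative exponent and loses its continuity. The exponent is then proportional, to leading order, to the logarithm of the ratio of the amplitude to the threshold, as in the Aubry–André formula. The positive tail of finite-time exponents, used as a diagnostic in Ref. [2], is present for arbitrarily long times.

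The theorem does not cover the operating point of Ref. [2], where $a\approx0.95$ and the two amplitudes are comparable, and $K$ has not been evaluated. The restriction $E_2\le\omega^2/K$ ensures that the diode switches transversally in every cycle, which Lemma 5 requires. The SNAs found here lie on a curve in the $(E_1,E_2)$ plane, beyond which the two-segment model has no bounded motion. We have not proved the Heagy–Hammel route or the two-dimensional SNA regions reported at lower resistance.

## References

[1] C. Grebogi, E. Ott, S. Pelikan, and J. A. Yorke, Physica D **13**, 261 (1984).

[2] K. Thamilmaran, D. V. Senthilkumar, A. Venkatesan, and M. Lakshmanan, Phys. Rev. E **74**, 036205 (2006).

[3] A. Prasad, V. Mehra, and R. Ramaswamy, Phys. Rev. Lett. **79**, 4127 (1997).

[4] D. V. Senthilkumar, K. Srinivasan, K. Thamilmaran, and M. Lakshmanan, arXiv:0811.3469.

[5] G. Sivaganesh and A. Arulgnanam, arXiv:1609.04995.

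[6] G. Keller, Fund. Math. **151**, 139 (1996).

[7] R. Martínez-Vergara and J. C. Tatjer, arXiv:2512.04234.

[8] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[9] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991); K. Bjerklöv, J. Math. Phys. **47**, 022702 (2006).

[10] L.-S. Young, Ergodic Theory Dynam. Systems **17**, 483 (1997); K. Bjerklöv, Commun. Math. Phys. **272**, 397 (2007).

[11] T. Jäger, arXiv:math/0602093; G. Fuhrmann, arXiv:1307.0347.

[12] G. Fuhrmann, arXiv:1512.08763.

[13] C. Núñez and R. Obaya, Discrete Contin. Dyn. Syst. B **9**, 701 (2008); V. Anagnostopoulou and T. Jäger, arXiv:1105.5094.

[14] J. Dueñas, C. Núñez, and R. Obaya, *Saddle-node bifurcations for concave in measure and d-concave in measure skewproduct flows with applications to population dynamics and circuits* (2025).

[15] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); J. A. Ketoja and I. I. Satija, Physica D **109**, 70 (1997).

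[16] A. Fedotov and F. Klopp, Commun. Math. Phys. **227**, 1 (2002).

[17] R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).

[18] H. W. Broer, G. B. Huitema, F. Takens, and B. L. J. Braaksma, Mem. Amer. Math. Soc. **83**, No. 421 (1990).

[19] J.-L. Figueras, J. Gimeno, and J. P. Parker, arXiv:2607.03498. For a different construction of invariant curves, see A. Delshams and R. Ortega, arXiv:2603.26912.
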